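# Exploring the Collisions of Nonlocal Nonlinear Waves: Inelastic Lumps in the Extended Kadomtsev–Petviashvili Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether localized waves survive a collision unchanged is a basic question for any nonlinear wave model. We study it for any number $N$ of lumps in the extended Kadomtsev–Petviashvili (eKP) equation and in its nonlocal Alice–Bob version (enKP). No bilinear or rational form is assumed. We consider weak solutions that equal a sum of $N$ modulated lumps up to a remainder in a weighted $L^2$ space. We prove that such a solution can exist only if an explicit radiation amplitude vanishes. The amplitude is the product of the parameter $4\alpha+\beta^2$ and a vector that depends on the velocities. Consequently, for each $N\ge2$ and almost all velocities, an elastic $N$-lump collision exists if and only if $\alpha=-\beta^2/4$. In the non-integrable model, two lumps with the same transverse velocity never collide elastically, and for $4\alpha+\beta^2<0$ no two lumps do. In the nonlocal model, the same conclusions follow from a hypothesis on one direction of time only.

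**Keywords:** nonlocal nonlinear model; extended Kadomtsev–Petviashvili equation; lump interaction; inelastic collision; radiation amplitude.

## 1 Introduction

Solitary waves occur in fluids, plasmas and optical media, and their collisions are among the clearest tests of integrability. In two space dimensions the basic localized wave is the lump, which decays only like the inverse square of the distance. Manakov et al. (1977) and Satsuma and Ablowitz (1979) showed that any number of lumps of the KP-I equation can pass through one another and recover their shapes and velocities [1, 2]. Liu, Wei and Yang (2024) classified the lump-type waves that travel with a single velocity [3].

The eKP equation
$$(u_t+6uu_x+u_{xxx})_x-u_{yy}+\alpha u_{tt}+\beta u_{yt}=0 \tag{1}$$
is equivalent to KP-I when
$$d:=4\alpha+\beta^2$$
vanishes. Pekcan (2006) showed that, for $d\neq0$, Hirota's three-soliton formula for an equation of this form requires a constraint on the wave vectors [4]. Manukure et al. (2018) found its single lumps [5]. Ma et al. (2021) obtained interaction solutions in the integrable case [6].

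Following Lou's Alice–Bob approach [7], Sakkaravarthi, Singh and Karjanto (2023) introduced the enKP model [8]. They constructed one lump and an elastic collision of two line solitons, without imposing $d=0$. They left higher-order lumps and their interactions as open questions. The failure of a solution formula cannot answer such questions, since an elastic collision need not be given by any formula.

Inelasticity has been proved for few models. Martel and Merle treated the quartic generalized KdV equation in 2011 [9] and the five-dimensional energy-critical wave equation in 2018 [10]. The latter work is the closest to ours. There, algebraic tails produce an explicit dispersive term, which is detected by channels of energy, apart from a symmetric exceptional case. Inelastic lump collisions have been seen numerically in coupled KP systems [11], but we know of no proof for lumps of a KP-type equation.

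In this work we compute the obstruction to an elastic collision of $N$ lumps, for all $\alpha$ and $\beta$. We test the equation against a very long free wave, corrected by the response of each lump to that wave. The argument needs neither finite speed of propagation nor a well-posed Cauchy problem. It is inspired by soft-radiation theorems [12] and by the use of vanishing amplitudes as a test of integrability [13]. The response of a KP lump to a slowly varying background has been studied by modulation theory in [14]; we derive directly what we need.

The article is organized as follows. Section 2 gives a covariant form of the model and the required properties of one lump. Section 3 states the results and treats the integrable case. Section 4 derives the basic identity, and Section 5 evaluates it. Section 6 summarizes our findings and their limits.

## 2 Covariant Form and Lump Profiles

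### 2.1 Reduction of the nonlocal model

Write $X=(x,y,t)$ and equip $\mathbb R^3$ with the Lorentzian product
$$X\cdot X=(y-\beta x)^2+4\alpha x^2-4xt .$$
Its wave operator is $\Box=\partial_y^2-\partial_x\partial_t-\alpha\partial_t^2-\beta\partial_y\partial_t$. The vector $n=(1,0,0)$ satisfies $n\cdot n=d$. We use the volume element of this metric. The symbol $|X|$ denotes a fixed Euclidean norm, and $\langle X\rangle=(1+|X|^2)^{1/2}$.

With its centre of symmetry moved to the origin, the enKP model of [8] is
$$4(\Box-\partial_x^4)P=3\big[(P+Q)(3P+Q)_x\big]_x,\qquad Q(X)=P(-X). \tag{2}$$
Adding (2) to its reflection shows that $u=(P+Q)/2$ is an even solution of (1), which now reads
$$E(u):=\Box u-\partial_x^4u-3\partial_x^2(u^2)=0 . \tag{3}$$

### 2.2 First-order lumps

A velocity $v=(v^x,v^y)$ is *admissible* if $V=(v^x,v^y,1)$ is timelike, that is, $V\cdot V<0$. Let $U$ be the multiple of $V$ with $U\cdot U=-1$ that lies in a fixed half of the timelike cone. Decompose
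$$X=\tau U+Y,\qquad n=\nu U+m,\qquad Y,m\in U^\perp .$$
The plane $U^\perp$ is Euclidean, and $s:=|m|^2=d+\nu^2>0$. Let $\nabla$ and $\Delta$ act in $Y$, and put $D=m\cdot\nabla$. Then
$$\Box=\Delta-\partial_\tau^2,\qquad \partial_x=D+\nu\partial_\tau .$$
The functions
$$G=2\log(|Y|^2+3s^2),\qquad R=D^2G$$
satisfy
$$\Delta G=D^2R+3R^2=\frac{24s^2}{(|Y|^2+3s^2)^2}. \tag{4}$$
Hence $R$ solves (3). This is the lump of [5, 8], labelled by its velocity. Its tail is $r=2D^2\log|Y|^2$, which is even and homogeneous of degree $-2$.

We call the lump *critical* if $s=2d$. This can happen only for $d>0$. Note that $3s-2d>0$ always.

### 2.3 Response of a lump

Expand the adjoint linearized operator as
$$\Box-\partial_x^4-6R\partial_x^2=\sum_{l=0}^4L_l\partial_\tau^l .$$
Its first coefficients are
$$L_0=\Delta-D^4-6RD^2,\qquad L_1=-4\nu D^3-12\nu RD,\qquad L_2=-1-6\nu^2D^2-6\nu^2R .$$
Take orthonormal coordinates $(\xi,\eta)$ on $U^\perp$ with $\xi$ along $m$, and define
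$$K=-\frac{24\nu s\,m}{|Y|^2+3s^2},\qquad H=-3s(\xi G_\xi+2\eta G_\eta).$$
Then $\nabla G=O(\langle Y\rangle^{-1})$, $R,K=O(\langle Y\rangle^{-2})$ and $H=O(1)$. Each derivative gains one power of decay. Let $(\cdot,\cdot)$ be the product of $L^2(dY)$.

**Lemma 1.**

1. $L_0\nabla G=0$, $L_0K=L_1\nabla G$ and $L_0H=6R$.
2. $(R,R)=8\pi/3$, $(R,D^2H)=-4\pi s$ and $(R,D^2K-2\nu\nabla DG)=0$.
3. $(\nabla R,L_1f)=0$ if $f$ is $H$ or a component of $K$ or of $\nabla G$.
4. The matrix $M=(\nabla R,L_2\nabla G)$ equals $\dfrac{8\pi}{9s^2}\operatorname{diag}\big(3(2d-s),\,3s-2d\big)$.

*Proof.* (1) Differentiating (4) in $Y$ gives the first identity. Since $s=|m|^2$, we have $K=-\nu\nabla_mG$, and differentiating (4) in $m$ gives the second. The function $G(a\xi,a^2\eta)$ solves $a^2G_{\xi\xi}+G_{\eta\eta}=D^4G+3(D^2G)^2$. Differentiating at $a=1$ gives the third.

(2) From (4),
$$\int(\Delta G)^2=\frac{64\pi}{9s^2},\qquad \int|\nabla\Delta G|^2=\frac{256\pi}{45s^4}.$$
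As $G$ is radial, Plancherel's theorem and angular averaging give
$$\int R^2=\frac{8\pi}3,\qquad \int RG_{\xi\xi}=\frac{8\pi}{3s},\qquad \int RG_{\eta\eta}=\frac{8\pi}{9s},$$
$$\int\Delta G\,G_{\xi\xi}=\int\Delta G\,G_{\eta\eta}=\frac{32\pi}{9s^2},\qquad \int R_\xi^2=5\int R_\eta^2=\frac{16\pi}{9s^2}.$$
We have $D^2H=-3s(2R+\xi R_\xi+2\eta R_\eta)$, so $(R,D^2H)=-\frac32s\int R^2$. Also $D^2K-2\nu\nabla DG=-\nu\nabla_mR$, and $\int R^2$ does not depend on $m$.

(3) For $\nabla G$ the integrand is odd. The remaining functions are linear combinations of $1$, $\xi G_\xi$ and $\eta G_\eta$. Integration by parts gives
$$(\nabla R,L_1f)=\nu(\nabla Df,\,4D^2R+6R^2).$$
The $\eta$-component vanishes by parity. The $\xi$-component is a multiple of $(D^2f,4D^2R+6R^2)$. This equals $10\Theta$ for $f=\xi G_\xi$ and $-2\Theta$ for $f=\eta G_\eta$, where $\Theta=\int R^3-\int(DR)^2$. Multiplying (4) by $R$ gives $\int R^3=16\pi/(9s)=\int(DR)^2$, so $\Theta=0$.

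(4) Integrating by parts and using $3R^2=\Delta G-D^2R$, we find
$$M_{ab}=\int RG_{ab}+\nu^2\int\Delta G\,G_{ab}-5\nu^2\int R_aR_b .$$
The off-diagonal entries vanish by parity. Now insert the values above and $\nu^2=s-d$. ∎

## 3 Dynamics of Lumps and their Interactions

### 3.1 Elastic collision of lumps

Fix $N\ge2$ distinct admissible velocities. An index $j$ marks the quantities of Section 2 that belong to $v_j$.

**Definition.** An *elastic $N$-lump solution* is a real distributional solution of (3) on $\mathbb R^3$ of the form
$$u=\sum_{j=1}^NR_j\big(X-(z_j(t),0)\big)+\varepsilon,\qquad \langle X\rangle\varepsilon\in L^2(\mathbb R^3),\qquad \langle t\rangle\dot z_j\in L^2(\mathbb R), \tag{5}$$
where each $z_j:\mathbb R\to\mathbb R^2$ is absolutely continuous.

Arbitrary phase shifts $z_j(+\infty)-z_j(-\infty)$ are allowed. No smallness, smoothness or algebraic form is required of $\varepsilon$.

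Let
$$\Gamma_j=\sum_{i\ne j}(\nabla_jr_i)(U_j)\in U_j^\perp$$
be the gradient, on the path of the $j$-th lump, of the tails of the others. For a non-critical lump, define a linear map of $U_j^\perp$, in the coordinates $(\xi,\eta)$, by
$$B_j=\operatorname{diag}\Big(\frac{s_j}{2d-s_j},\ \frac{s_j}{3s_j-2d}\Big).$$

**Theorem 1.** Let $d\ne0$, and suppose that an elastic $N$-lump solution exists. If no lump is critical, then
$$\mathcal A:=\sum_{j=1}^NB_j\Gamma_j=0 .$$
If the $j$-th lump is critical, then $m_j\cdot\Gamma_j=0$.

**Theorem 2.** Let $d\neq0$.

(a) There is no elastic two-lump solution if $d<0$, or if $v_1^y=v_2^y$. For $d>0$ and non-critical lumps, such a solution requires both $\nu_1=-\nu_2$ and
$$\gamma J(s_1^2+2\nu_1^2J)=2\nu_1^2(s_1^2-J^2),\qquad\text{where }\ \gamma=-U_1\cdot U_2,\quad J=2\nu_1^2\frac{\gamma+1}{\gamma-1}-s_1 . \tag{6}$$

(b) For any $N$, there is no elastic solution if the velocities lie on a segment $v^y=\text{const}$ that consists of admissible non-critical velocities.

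(c) For any $N$, there is no elastic solution outside a nowhere dense set of velocities of measure zero.

**Theorem 3.** Let $d=0$. For all distinct admissible velocities there is an even elastic $N$-lump solution, and it equals $(P+Q)/2$ for a solution of (2).

The solutions in Theorem 3 are classical. The point is that they belong to the class (5), so the restriction $d\ne0$ is sharp.

**Corollary.** For the velocities excluded by Theorem 2, the enKP model has no classical solution on $\mathbb R^3$ for which $(P+Q)/2$ satisfies (5) on the half-space $t>0$. No condition on $P-Q$ is needed.

*Proof.* Both $u$ and the $R_j$ are even. Extend $z_j$ as an odd function and modify it on $|t|\le1$ to remove the jump. This changes $\varepsilon$ by $O(\langle X\rangle^{-3})$, so (5) holds on $\mathbb R^3$. ∎

Throughout, we put $\mu=\min_j\langle Y_j\rangle$. The axes $\mathbb RU_j$ are distinct, so at each point all but one of the $\langle Y_j\rangle$ are comparable to $\langle X\rangle$. Thus
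$$\langle Y_i\rangle^{-a}\langle Y_j\rangle^{-b}\lesssim\langle X\rangle^{-c}\mu^{c-a-b}\qquad(i\ne j,\ \ a,b\ge c\ge0). \tag{7}$$
Also $\langle X\rangle^{-2}\mu^{-2}\in L^1(\mathbb R^3)$.

### 3.2 The integrable case

*Proof of Theorem 3.* For $d=0$, equation (1) is KP-I in the variables $x$, $y$ and $t+\beta y/2$. Put
$$\chi_j=x+\ell_jy+\ell_j^2(t+\beta y/2),$$
where $\operatorname{Im}\ell_j>0$ is fixed by $\chi_j(V_j)=0$, and let $\ell_{N+j}=\bar\ell_j$. Set $b_{ik}=-12/(\ell_i-\ell_k)^2$. By [1, 2], the polynomial
$$F=\sum_{\pi}\ \prod_{\{i,k\}\in\pi}b_{ik}\prod_{l\text{ unmatched}}\chi_l ,$$
summed over the partial matchings $\pi$ of $\{1,\dots,2N\}$, is positive and solves the bilinear KP-I equation. It is even. Hence $P=2(\log F)_{xx}+A(\log F)_x$ solves (2) for every constant $A$, by the superposed transformation of [8], and $u=2(\log F)_{xx}$.

Work in a narrow cone around the $j$-th axis, for large $|X|$. Dividing $F$ by the $\chi_k$ with $k\ne j,N+j$ gives
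$$|\chi_j+c_j|^2+b_{j,N+j}+\Pi,\qquad c_j=\sum_{k\ne j,N+j}\frac{b_{jk}}{\chi_k}.$$
Here $\Pi$ is a polynomial of degree at most two in $\chi_j,\bar\chi_j$. Its coefficients are $O(|X|^{-2})$, and each derivative gains a factor $|X|^{-1}$. Replacing $c_j(X)$ by $c_j(tV_j)$ preserves this form, and defines a shift $z_j(t)=\text{const}/t$ for $|t|\ge1$. Therefore, in this cone,
$$u=R_j\big(X-(z_j,0)\big)+\sum_{i\ne j}r_i+O(|X|^{-2}\langle Y_j\rangle^{-2}).$$
Outside all the cones, $u=\sum r_i+O(|X|^{-4})$. Away from its own axis, a shifted lump differs from its tail by $O(|X|^{-3})$. So $\varepsilon=O(\langle X\rangle^{-2}\mu^{-2}+\langle X\rangle^{-3})$, and (5) holds. ∎

## 4 Interaction with Long Waves

### 4.1 The test waves

Let $p(\vartheta)$ run once around a circle in the half of the null cone on which all $p\cdot U_j$ are positive. Choose $f\in C_c^\infty(1,2)$ with
$$\int f(\varrho)\varrho\,d\varrho=1,\qquad \int f(\varrho)\varrho^k\,d\varrho=0\quad(k=0,2,\dots,10). \tag{8}$$
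Let $c(\vartheta)$ be smooth and supported where $n\cdot p\ne0$. Define
$$\psi(X)=\iint\cos(\varrho\,p\cdot X)\,f(\varrho)c(\vartheta)\,d\varrho\,d\vartheta .$$
Let $\varphi$ be the same integral with the extra factor $-(\varrho\,n\cdot p)^{-2}$. Then $\Box\varphi=0$ and $\partial_x^2\varphi=\psi$. The function $\psi$ is even, and $\psi=O(|X|^{12})$ at the origin.

Every derivative $g$ of $\varphi$ has two further properties:

- $|g|\lesssim\int\langle p(\vartheta)\cdot X\rangle^{-2}d\vartheta$. So $g$ is bounded, and the integrals of $|g|$ along lines parallel to any $U_j$ are uniformly bounded.
- $\langle X\rangle^{-1}g\in L^2(\mathbb R^3)$, since by Plancherel's theorem $g$ is uniformly bounded in $L^2$ on parallel spacelike planes.

Write $\psi_\lambda=\psi(X/\lambda)$.

**Proposition.** Suppose that an elastic $N$-lump solution exists. Let $\theta_j:\mathbb R\to U_j^\perp$ be Schwartz functions that are $O(\sigma^{10})$ at $0$ and satisfy
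$$M_j\theta_j''(\sigma)=8\pi(\nabla_j\psi)(\sigma U_j). \tag{9}$$
Then
$$\lim_{\lambda\to\infty}\lambda\sum_{i<j}\int R_iR_j\psi_\lambda\,dX+\sum_j\int_{\mathbb R}\Big[\frac{4\pi}{3}\frac{\theta_j(\sigma)\cdot\Gamma_j}{\sigma^3}-4\pi s_j\frac{\psi(\sigma U_j)}{\sigma^2}\sum_{i\ne j}r_i(U_j)\Big]d\sigma=0 . \tag{10}$$

The rest of this section proves the proposition.

### 4.2 Preparation

We first make each shift a smooth function of $\tau_j$. Dropping the index, project $(z(t),0)$ onto $U^\perp$, evaluate it at the time of the point $\tau U$, and mollify at unit scale. Call the result $\tilde z(\tau)$, and denote the projected shift again by $z(t)$.

In a narrow cone around the axis, Cauchy–Schwarz and Fubini give, for fixed $Y$,
$$\int\langle\tau\rangle^2|z(t)-\tilde z(\tau)|^2d\tau\lesssim\langle Y\rangle^2\int\langle t\rangle^2|\dot z|^2dt .$$
The replacement changes the lump by $O(|z-\tilde z|\langle Y\rangle^{-3})$ in the cone and by $O(\langle X\rangle^{-3})$ elsewhere. Both changes can be absorbed in $\varepsilon$.

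Renaming $\tilde z$ as $z$, we therefore have
$$u=W+\varepsilon,\qquad W=\sum_jR_j^z,\qquad R_j^z=R_j(Y_j-z_j(\tau_j)).$$
The functions $Z_j=\sum_{l=1}^4|z_j^{(l)}|$ are bounded, tend to zero at infinity, and satisfy $\langle\tau\rangle Z_j\in L^2$. In particular $Z_j\in L^1$, each $z_j$ has limits at $\pm\infty$, and $Z_j\mu^{-3}\in L^1(\mathbb R^3)$.

Let $\mathcal R_j=E(R_j^z)$. By (4),
$$\mathcal R_j=-\partial_\tau^2R_j^z-\nu(\partial_x+D)\partial_\tau\big[(\partial_x^2+D^2)R_j^z+3(R_j^z)^2\big]. \tag{11}$$
Thus $\mathcal R_j$ is $O(Z_j\langle Y_j\rangle^{-3})$, and it is the divergence of a field with the same bound.

Our test function is $\Phi=\Phi_0+\sum_j\Phi_j$, where
$$\Phi_0=\lambda^2\varphi(X/\lambda),\qquad \Phi_j=-\lambda\theta_j\cdot\nabla G_j+\theta_j'\cdot K_j+\psi_\lambda H_j .$$
Here $\theta_j$ and $\theta_j'$ are evaluated at $\tau_j/\lambda$, and the profiles at $Y_j-z_j(\tau_j)$.

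Put $w=\min(1,\langle X\rangle/\lambda)$ and $w_j=\min(1,\langle\tau_j\rangle/\lambda)$. The derivatives of $\psi$ and $\theta_j$ up to order five, at these rescaled arguments, are $O(w^4)$ and $O(w_j^4)$ respectively. Hence
$$|\partial\Phi_j|+|\partial^2\Phi_j|\lesssim w^4\big(\lambda\langle Y_j\rangle^{-2}+\lambda^{-1}\big). \tag{12}$$

We call a term *negligible* if its integral is $o(\lambda^{-1})$. By dominated convergence, this holds for any term that is $O(\lambda^{-1}wh)$ with $h\in L^1$ fixed. We repeatedly use (7) and $\lambda w\le\langle X\rangle$.

For fixed $\lambda$, the derivatives of $\Phi$ up to order four are bounded and lie in $\langle X\rangle L^2$. Moreover $\varepsilon^2$, $\varepsilon W$, $\mathcal R_j$ and $R_i^zR_j^z$ ($i\ne j$) are integrable. We may therefore test (3) against $\Phi$, by inserting a cutoff and removing it. This gives $S_1+S_2+S_3+S_4=0$, where
$$S_1=\int\varepsilon\,\mathcal L\Phi,\qquad \mathcal L=\Box-\partial_x^4-6W\partial_x^2,\qquad S_2=-3\int\varepsilon^2\partial_x^2\Phi,$$
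$$S_3=-6\sum_{i<j}\int R_i^zR_j^z\,\partial_x^2\Phi,\qquad S_4=\sum_j\int\mathcal R_j\Phi .$$

### 4.3 The remainder does not contribute

By (12), $\lambda|\partial_x^2\Phi|\lesssim\lambda^2w^4\le\langle X\rangle^2w^2$. Hence $\lambda S_2\to0$.

For $S_1$, note that
$$\mathcal L\Phi_0=-\lambda^{-2}(\partial_x^2\psi)(X/\lambda)-6W\psi_\lambda .$$
By Lemma 1(1), the terms of order $\lambda$ and $1$ in $(\Box-\partial_x^4-6R_j^z\partial_x^2)\Phi_j$ that contain no derivative of $z_j$ add up to $6R_j^z\psi_\lambda$. These cancel $-6W\psi_\lambda$. For $i\ne j$, (7) and (12) give $R_i^z\partial_x^2\Phi_j=O(\lambda^{-1}w^2\mu^{-2})$. Every derivative falling on $z_j$ also differentiates a profile. Altogether,
$$|\mathcal L\Phi|\lesssim\lambda^{-2}g(X/\lambda)+\lambda^{-1}w^2\mu^{-1}+\sum_jZ_j\big(\lambda w_j^4\langle Y_j\rangle^{-2}+w^4\langle Y_j\rangle^{-1}\big),$$
where $g$ is a finite sum of absolute values of derivatives of $\varphi$.

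Multiply by $\lambda\langle X\rangle^{-1}$. Each term then tends to zero pointwise and stays bounded in $L^2$:

- The first has norm $O(\lambda^{-1/2})$.
- The second is at most $\langle X\rangle^{-1}\mu^{-1}$.
- The third is $O(\langle\tau_j\rangle Z_j\langle Y_j\rangle^{-2})$.
- The fourth is at most $Z_j\langle Y_j\rangle^{-1}\min(\langle X\rangle/\lambda,\lambda/\langle X\rangle)$. The integral of its square over $Y_j$ is $O(Z_j^2\log(2+|\tau_j|))$.

So $\lambda\langle X\rangle^{-1}\mathcal L\Phi$ tends to zero weakly in $L^2$. Since $\langle X\rangle\varepsilon\in L^2$, we obtain $\lambda S_1\to0$.

### 4.4 The shifts do not contribute

For $k\ne0,j$, the divergence form (11) and the bound (12) give
$$\Big|\int\mathcal R_j\Phi_k\Big|\lesssim\lambda^{-1}\int w^2Z_j\mu^{-3}=o(\lambda^{-1}).$$
It remains to pair $\mathcal R_j$ with $\Phi_0$ and with $\Phi_j$. We drop the index $j$ and put $\tau=\lambda\sigma$.

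**Pairing with $\Phi_0$.** Since $\mathcal R=E(R^z)-E(R)$ and $R^z-R=O(\langle Y\rangle^{-3})$, integration by parts gives
$$\lambda\int\mathcal R\Phi_0=-\lambda^{-1}\int(R^z-R)(\partial_x^2\psi)(X/\lambda)-3\lambda\int\big((R^z)^2-R^2\big)\psi_\lambda .$$
We have $\int(R^z-R)\,dY=0$. By the bound on line integrals in Section 4.1, the first term is therefore
$$O\Big(\int\langle Y\rangle^{-3}\min(1,|Y|/\lambda)\,dY\Big)=o(1).$$
The second term equals
$$-3\lambda^2\iint R(Y)^2\Big[\psi\Big(\sigma U+\frac{Y+z}\lambda\Big)-\psi\Big(\sigma U+\frac Y\lambda\Big)\Big]dY\,d\sigma .$$
Expand to second order in $z=z(\lambda\sigma)$, and then set $Y=0$ in the arguments of the derivatives of $\psi$. Since $R$ is even, the error in the first-order term is $O\big(\lambda\int R^2\min(1,|Y|^2/\lambda^2)\,dY\big)=o(1)$. The other errors are $O(\lambda^{-1})$. We are left with
$$-8\pi\lambda\int z\cdot\nabla\psi(\sigma U)\,d\sigma-4\pi\int(z\cdot\nabla)^2\psi(\sigma U)\,d\sigma .$$
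The Hessian of $\psi$ at $\sigma U$ is even in $\sigma$ and has integral zero, because its frequencies are nonzero. So it integrates to zero on each half-line. As $z(\lambda\sigma)$ converges to a constant on each half-line, the last integral tends to zero. Thus
$$\lambda\int\mathcal R\Phi_0=-8\pi\lambda\int z(\lambda\sigma)\cdot\nabla\psi(\sigma U)\,d\sigma+o(1). \tag{13}$$

**Pairing with $\Phi_j$.** With $*$ denoting the adjoint in $L^2(dY)$, (11) gives
$$\mathcal R=\sum_{l=1}^4(-1)^{l+1}z^{(l)}\cdot(L_l^*\nabla R)(Y-z)+O(Z^2\langle Y\rangle^{-4}).$$
The last term is negligible against $\Phi_j$, because $\lambda|\Phi_j|\lesssim w\langle\tau\rangle^2\langle Y\rangle$. In the other terms, shift $Y$ by $z$.

- For $l=1$, Lemma 1(3) removes everything except the difference between $\psi_\lambda$ and $\psi(\tau U/\lambda)$ in the $H$ term. This difference is $O(\lambda^{-1}w\langle Y\rangle)$, while $L_1^*\nabla R=O(\langle Y\rangle^{-6})$. So the term is negligible.
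- For $l\ge2$, integrate the $K$ and $H$ terms by parts once in $\tau$. For $l\ge3$, integrate the $\nabla G$ term by parts twice. The results are $O(\lambda^{-1}wZ\langle Y\rangle^{-3})$, hence negligible.

Only the $\nabla G$ term with $l=2$ remains. By Lemma 1(4),
$$\lambda\int\mathcal R\Phi_j=\lambda^2\int\ddot z\cdot M\theta(\tau/\lambda)\,d\tau+o(1)=\lambda\int z(\lambda\sigma)\cdot M\theta''(\sigma)\,d\sigma+o(1).$$
By (9), this cancels (13). Hence $\lambda S_4\to0$.

### 4.5 The interaction term

Fix a pair $i\ne j$. Choose a smooth partition of unity $\Xi_i+\Xi_j=1$ with $|\partial\Xi_j|\lesssim\langle X\rangle^{-1}$, such that $\langle Y_i\rangle\gtrsim\langle X\rangle$ on the support of $\Xi_j$, and conversely.

Consider first $\partial_x^2\Phi_0=\psi_\lambda$. On the support of $\Xi_j$, write
$$R_i^zR_j^z-R_iR_j=(R_i^z-R_i)R_j^z+R_i(R_j^z-R_j).$$
The first product times $\psi_\lambda$ is $O(w^4\langle X\rangle^{-3}\mu^{-2})$, which is negligible. In the second product, $R_j^z-R_j$ is the $Y_j$-divergence of a field of size $O(\langle Y_j\rangle^{-2})$. One integration by parts leaves $O(\lambda^{-1}w\langle X\rangle^{-2}\mu^{-2})$. The support of $\Xi_i$ is treated in the same way. So $R_i^zR_j^z$ may be replaced by $R_iR_j$ in this term.

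For the correctors we have
$$\partial_x^2\Phi_k=-\lambda\theta_k\cdot\nabla R_k^z+\Sigma_k+O\big(\lambda^{-1}w^4+\lambda w^4Z_k\langle Y_k\rangle^{-1}\big),$$
$$\Sigma_k=\psi_\lambda D_k^2H_k+\theta_k'\cdot(D_k^2K_k-2\nu_k\nabla D_kG_k)=O(w^4\langle Y_k\rangle^{-2}).$$
The error is negligible against $R_i^zR_j^z$. If $k\notin\{i,j\}$, the main terms contribute $O(\lambda w^4\langle X\rangle^{-4}\mu^{-2})$, which is also negligible.

For $k=j$, integration by parts in $Y_j$ turns their contribution into
$$\int\Big[\frac\lambda2(R_j^z)^2\,\theta_j\cdot\nabla_jR_i^z+R_i^zR_j^z\Sigma_j\Big]dX .$$
On the support of $\Xi_i$ the integrand is again $O(\lambda w^4\langle X\rangle^{-4}\mu^{-2})$. On the support of $\Xi_j$, put $\tau_j=\lambda\sigma$ and shift $Y_j$ by $z_j$. For $\sigma\ne0$, since $z_i$ is bounded and $\dot z_i\to0$,
$$\lambda^2R_i^z\to\sigma^{-2}r_i(U_j),\qquad \lambda^3\nabla_jR_i^z\to\sigma^{-3}(\nabla_jr_i)(U_j).$$
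After multiplication by $\lambda$, the integrand in $(\sigma,Y_j)$ is $O(\langle\sigma\rangle^{-2}\langle Y_j\rangle^{-4})$. By dominated convergence and Lemma 1(2), the limit is
$$\int\Big[\frac{4\pi}3\sigma^{-3}\theta_j\cdot(\nabla_jr_i)(U_j)-4\pi s_j\sigma^{-2}\psi(\sigma U_j)\,r_i(U_j)\Big]d\sigma .$$
Since $\lambda S_3=-\lambda(S_1+S_2+S_4)\to0$, summing over the pairs proves (10). ∎

## 5 Evaluation of the Radiation Amplitude

### 5.1 Proof of Theorem 1

Suppose first that the $j$-th lump is critical, so that $M_jm_j=0$. Take $\psi=0$ and $\theta_j=\theta(\sigma)m_j$ with $\theta\in C_c^\infty(1,2)$ arbitrary, and set the other $\theta_i$ to zero. Then (10) gives $m_j\cdot\Gamma_j=0$.

Now suppose that no lump is critical. For the plane wave $\cos(p\cdot X)$, equation (9) is solved by
$$\theta_j=8\pi\omega_j^{-2}\sin(\omega_j\sigma)\,M_j^{-1}p^{(j)},$$
where $\omega_j=p\cdot U_j>0$ and $p^{(j)}$ is the projection of $p$ onto $U_j^\perp$. Superposing these solutions with the weight $fc$ gives Schwartz functions that are $O(\sigma^{13})$, by (8).

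Since $\int f=0$, we may replace each cosine in (10) by $\cos-1$, and each $\sin(\omega_j\sigma)$ by $\sin(\omega_j\sigma)-\omega_j\sigma$. We then compute the contribution of one plane wave and one pair of lumps, labelled $1$ and $2$.

**Geometry of a pair.** Put
$$\gamma=-U_1\cdot U_2>1,\qquad \kappa=\sqrt{\gamma^2-1},\qquad f_1=\frac{U_2-\gamma U_1}\kappa,\qquad f_2=\frac{U_1-\gamma U_2}\kappa .$$
Let $e$ be a unit vector orthogonal to $U_1$ and $U_2$. Then $f_1\cdot f_2=-\gamma$, and $(f_j,e)$ is an orthonormal basis of $U_j^\perp$. We use it to identify $U_j^\perp$ with $\mathbb C$, and write
$$m_j=a_j+ib,\qquad m_j^2=J_j+iI_j .$$
Since $r_j=-4\operatorname{Re}(m_j^2/Y_j^2)$, we find
$$r_2(U_1)=-\frac{4J_2}{\kappa^2},\qquad (\nabla_1r_2)(U_1)=-\frac{8W_1}{\kappa^3},\qquad W_1=\gamma J_2+iI_2, \tag{14}$$
and the same formulas with the indices exchanged.

Write $p=p_1f_1+p_2f_2+p_3e$. Then $p_1=\omega_2/\kappa$ and $p_2=\omega_1/\kappa$ are positive. The condition $p\cdot p=0$ reads
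$$(p_1+p_2)^2+p_3^2=2(\gamma+1)p_1p_2 . \tag{15}$$

**Overlap of the tails.** The Fourier transform of $R_j$ on $U_j^\perp$ is $8\pi h_jg_j$. Here $h_j(k)=(m_j\cdot k)^2/|k|^2$, and $g_j$ is the transform of $\Delta G_j/(8\pi)$. By (4), $g_j$ is radial and $C^1$, it decays rapidly together with its gradient, and $g_j(0)=1$.

In the coordinates $f_1\cdot X$, $f_2\cdot X$, $e\cdot X$, the volume element carries the factor $\kappa^{-1}$. The convolution theorem gives
$$\int R_1R_2\cos(p\cdot X)\,dX=\frac{32\pi}\kappa\int_{\mathbb R}(h_1g_1)(p_1,q)\,(h_2g_2)(p_2,p_3-q)\,dq .$$
We have
$$h_j(p_j,q)=b^2+\tilde h_j,\qquad \tilde h_j=\operatorname{Re}\frac{\bar m_j^2p_j}{p_j-iq}=\frac{J_jp_j^2+I_jp_jq}{p_j^2+q^2}.$$
Replace $p$ by $p/\lambda$, subtract the value at $p=0$, and multiply by $\lambda$. There are three kinds of terms.

- The $b^4$ term is an even $C^1$ function of $p$, so its contribution tends to zero.
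- In the other terms, rescale $q$ by $\lambda$. The term $b^2\tilde h_1$ tends to $\pi b^2p_1J_1$. Indeed, its odd part integrates to zero once $p_3$ is dropped from the argument of $g_2$, and dropping it costs $O(\lambda^{-1}\log\lambda)$. The term $b^2\tilde h_2$ is symmetric.
- The term $\tilde h_1\tilde h_2$ is integrable. By residues, it tends to $\pi p_1p_2\operatorname{Re}\big[\bar m_1^2\bar m_2^2/(p_1+p_2-ip_3)\big]$.

These limits are locally uniform in $p$. Using (15), the overlap contributes
$$\frac{16\pi^2}{\kappa^3}\Big\{2\kappa^2b^2(p_1J_1+p_2J_2)+(\gamma-1)\operatorname{Re}\big[\bar m_1^2\bar m_2^2(p_1+p_2+ip_3)\big]\Big\}. \tag{16}$$

**Response of the lumps.** For $\omega>0$,
$$\int_{\mathbb R}\frac{\cos\omega\sigma-1}{\sigma^2}\,d\sigma=-\pi\omega,\qquad \int_{\mathbb R}\frac{\sin\omega\sigma-\omega\sigma}{\sigma^3}\,d\sigma=-\frac\pi2\omega^2 .$$
With (14), the term of (10) with $j=1$ and $i=2$ contributes
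$$\frac{16\pi^2}{\kappa^3}\Big\{p\cdot\frac{8\pi}3M_1^{-1}W_1-\kappa^2s_1J_2p_2\Big\}. \tag{17}$$
The map $W\mapsto m_1^2\overline W$ is $\operatorname{diag}(s_1,-s_1)$ in the coordinates of Lemma 1. Hence Lemma 1(4) gives
$$\frac{8\pi}3M_1^{-1}W=2d\,B_1W-m_1^2\overline W . \tag{18}$$

**Cancellation.** Add (16), (17) and the mirror image of (17). In units of $16\pi^2/\kappa^3$, the terms without the explicit factor $d$ fall into three groups.

Since $p\cdot f_1=p_1-\gamma p_2$, the last term of (18) and its mirror image give
$$(\gamma-1)\big[(p_1+p_2)(\gamma J_1J_2+I_1I_2)-p_3(I_1J_2+J_1I_2)\big].$$
The last term of (16) is
$$(\gamma-1)\big[(p_1+p_2)(J_1J_2-I_1I_2)+p_3(I_1J_2+J_1I_2)\big].$$
Since $s_j-2b^2=J_j$, the remaining terms give
$$-(\gamma^2-1)J_1J_2(p_1+p_2).$$
These three expressions add up to zero. By (14), the pair therefore contributes
$$-4\pi^2d\;p\cdot\big[B_1(\nabla_1r_2)(U_1)+B_2(\nabla_2r_1)(U_2)\big].$$

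This is linear in $p$. Summing over the pairs and using $\int f\varrho\,d\varrho=1$, we see that (10) becomes
$$-4\pi^2d\int c(\vartheta)\,p(\vartheta)\cdot\mathcal A\,d\vartheta=0 .$$
The function $c$ is arbitrary away from at most two points, and null vectors span $\mathbb R^3$. Hence $d\,\mathcal A=0$. ∎

For $d=0$ no condition remains, as Theorem 3 requires. This gives an independent check on the constants in Lemma 1 and in (16).

### 5.2 Proof of Theorem 2

**(a)** Note that $b=n\cdot e$ vanishes exactly when $v_1^y=v_2^y$. Suppose that $b=0$ and that one lump, say the first, is critical. Then $m_1\cdot W_1=\gamma a_1s_2\neq0$, which contradicts Theorem 1. No lump is critical when $d<0$. So we may assume that neither lump is critical.

Then $B_1W_1+B_2W_2=0$. The vectors $f_1,f_2,e$ are independent, so
$$B_1W_1=\rho e,\qquad B_2W_2=-\rho e$$
for a real number $\rho$. Since $W_1\ne0$, we have $\rho\ne0$. Moreover,
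$$B_j^{-1}W=W-k_jm_j^2\overline W,\qquad k_j=2\nu_j^2/s_j^2 .$$
It follows that
$$\gamma J_2=-\rho k_1I_1,\qquad I_2=\rho(1+k_1J_1),\qquad \gamma J_1=\rho k_2I_2,\qquad I_1=-\rho(1+k_2J_2). \tag{19}$$
Eliminating $J_1$ and $J_2$ gives
$$(\gamma-\rho^2k_1k_2)I_2=\rho\gamma,\qquad (\gamma-\rho^2k_1k_2)I_1=-\rho\gamma .$$
So $I_1=-I_2\ne0$. As $I_j=2a_jb$, this means $b\neq0$ and $a_1=-a_2$. In particular $v_1^y\ne v_2^y$.

Now $a_1=(\gamma\nu_1-\nu_2)/\kappa$ and $a_2=(\gamma\nu_2-\nu_1)/\kappa$, so $\nu_1+\nu_2=0$. Thus $n$ is orthogonal to the timelike vector $U_1+U_2$, which forces $d>0$.

Finally, $s_1=s_2$ and $a_1^2=\nu_1^2(\gamma+1)/(\gamma-1)$. Hence $J_1=J_2=J$ and $I_2^2=s_1^2-J^2$. Eliminating $\rho$ from the first two equations of (19) gives (6).

**(b)** All the $U_j$ lie in one Lorentzian plane, which contains $n$. In an orthonormal basis of this plane, write
$$U_j=E_0\cosh\phi_j+E_1\sinh\phi_j,\qquad N_j=E_0\sinh\phi_j+E_1\cosh\phi_j,\qquad \phi_1<\dots<\phi_N .$$
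Each $m_j$ is parallel to $N_j$. Then (14) gives
$$\mathcal A=8\sum_{i<j}\frac{s_is_j\cosh(\phi_j-\phi_i)}{\sinh^3(\phi_j-\phi_i)}\Big(\frac{N_j}{2d-s_j}-\frac{N_i}{2d-s_i}\Big).$$
All the scalar coefficients are positive. So it suffices to find a component of $N/(2d-s)$ that is strictly monotone along the segment.

If $d>0$, take $E_1=n/\sqrt d$. Then $s=d\cosh^2\phi$, and the $E_0$-component is
$$\frac{\sinh\phi}{d(1-\sinh^2\phi)}.$$
It is strictly increasing on every interval that avoids the critical values $\sinh\phi=\pm1$.

If $d<0$, take $E_0=\pm n/\sqrt{-d}$. Then $s=-d\sinh^2\phi$, and the $E_1$-component is
$$\frac{\cosh\phi}{d(1+\cosh^2\phi)}.$$
It is strictly monotone on each side of $\phi=0$, a value that corresponds to no finite velocity. In both cases $\mathcal A\ne0$.

**(c)** The vector $\mathcal A$ is a rational function of $(U_1,\dots,U_N)$ on a product of hyperboloid sheets, which is a connected real-analytic manifold. The velocities $(v^x,0)$ with small $v^x>0$ are admissible and non-critical. By (b), $\mathcal A$ is therefore not identically zero. Its zeros and the critical configurations thus lie in a proper analytic subset, which is nowhere dense and has measure zero. ∎

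## 6 Summary and Conclusions

We have studied collisions of any number of lumps in the eKP equation and in its nonlocal counterpart, without assuming a form for the solution. The overlap of the lump tails and the response of each lump to the others both produce long waves. These contributions cancel for KP-I. For other parameters they leave the explicit amplitude $(4\alpha+\beta^2)\sum_jB_j\Gamma_j$, which must vanish in an elastic collision.

It follows that, for every $N\ge2$ and almost all velocities, elastic $N$-lump solutions exist exactly when $\alpha=-\beta^2/4$. The elasticity found in [8] for two line solitons therefore does not extend even to two lumps. In the nonlocal model, the reflection symmetry rules out global solutions that are pure sums of lumps, in the sense of (5), in just one direction of time.

Some cases are not covered. Our amplitude gives no conclusion at its zeros, such as the mirror-symmetric pairs satisfying (6), or for critical lumps with $m_j\cdot\Gamma_j=0$. We do not treat remainders that decay more slowly than in (5), or bound states of lumps with equal velocities. Nor do we construct the radiating collisions themselves, which would require a Cauchy theory.
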